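\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathrm{D^b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
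\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Pfaffian--Grassmannian equivalence from a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that dual smooth Calabi--Yau linear sections of $\Gr(2,7)$ and of the Pfaffian variety are derived equivalent. The kernel is a vector bundle of rank 4, the cokernel of an explicit $8\times 8$ matrix whose determinant is a power of the equation of a hyperplane section. Substituting such matrices for equations in a Koszul complex shows directly that the bundles in this family are simple and mutually orthogonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A seven-dimensional space of 2-forms on $\C^7$ determines two Calabi--Yau three-folds: the variety $Y_1$ of planes on which all the forms vanish, and the variety $Y_2$ of forms whose rank is less than~6. They are not birational, but the work of R\o dland \cite{Rodland} on their mirrors, and of Hori and Tong \cite{HT} in gauge theory, predicted an equivalence
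\[ \D(Y_1)\cong \D(Y_2). \]
This was established by Borisov and C\u{a}ld\u{a}raru \cite{BC} using ideal sheaves of curves, and by Kuznetsov \cite{KuzLines} using homological projective duality. Addington, Donovan and Segal \cite{ADS} then found a proof through Landau--Ginzburg models, which was extended in \cite{ST,RS,Donovan}.

The purpose of this paper is to give a more elementary proof. We write down a vector bundle on $Y_1\times Y_2$ and check that it satisfies the criterion of Bondal--Orlov and Bridgeland. Apart from that criterion and textbook facts about Grassmannians, the argument needs one matrix identity, the exactness of the Koszul complex, and the vanishing of the cohomology of $\cO(-1),\dots,\cO(-5)$ on $\P^5$.

\subsection{The two three-folds}

We work over $\C$, in the setting of \cite{ADS}. Let $\dim V=7$ and let $A\colon\wedge^2V\to V$ be surjective. Write $G=\Gr(2,V)$, with tautological subbundle $S$ and with $\cO(-1)=\det S$. Each $p\in V^\vee$ gives a 2-form $\omega_p=p\circ A$ on $V$, and restricting this form to $S$ gives a section $w_p$ of $\cO(1)$ on $G$.

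\begin{itemize}
\item[$Y_1$:] This is $G\cap\P(\ker A)$, the common zero locus of the sections $w_p$.
\item[$Y_2$:] This is the locus of $[p]\in\P(V^\vee)$ for which $\omega_p$ has rank at most 4, that is, the intersection of $\P(\operatorname{Im}A^\vee)$ with the Pfaffian variety in $\P(\wedge^2V^\vee)$.
\end{itemize}

Our only hypothesis is the one made in \cite{ADS}.

\begin{assm}\label{assm}
$\P(\ker A)$ is transverse to $G$. Equivalently, if $p_1,\dots,p_7$ is a basis of $V^\vee$, then the differentials of $w_{p_1},\dots,w_{p_7}$ are linearly independent at each point of $Y_1$.
\end{assm}

\begin{thm}\label{thm:main}
Under Assumption~\ref{assm}, $Y_1$ and $Y_2$ are smooth connected three-folds, and there is a vector bundle $\cP$ of rank 4 on $Y_1\times Y_2$ such that
\[ \mathrm R\pi_{1*}\big(\cP\otimes\pi_2^*(-)\big)\colon\ \D(Y_2)\longrightarrow\D(Y_1) \]
is an equivalence.
\end{thm}

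\subsection{Outline of proof}

We use the following criterion.

\begin{thm}[{Bondal--Orlov \cite{BO}, Bridgeland \cite[Thm.~1.1]{Bridgeland}}]\label{thm:criterion}
Let $X$ and $Y$ be smooth connected projective varieties of the same dimension, with $K_X$ trivial. Let $\cP$ be a vector bundle on $X\times Y$, and write $\cP_y$ for its restriction to $X\times\{y\}$. Suppose that
\[ \End(\cP_y)=\C \ \text{ for all } y, \qquad\text{and}\qquad \Ext^\bullet_X(\cP_y,\cP_{y'})=0\ \text{ for all } y\ne y'. \]
Then the functor $\D(Y)\to\D(X)$ with kernel $\cP$ is an equivalence.
\end{thm}

The proof has three steps.

\begin{enumerate}
\item The Koszul resolution of $\cO_{Y_1}$ is the tensor product of the seven two-term complexes $w_{p_i}\colon\cO(-1)\to\cO$. In Section~\ref{sect:koszul} we observe that any of the $w_{p_i}$ may be replaced by a square matrix dividing it. The result is a resolution of a vector bundle on $Y_1$.

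\item Suppose these matrices are maps between sums of $\cO$, $S^\vee$ and the bundle $\fsl(S)$ of traceless endomorphisms of $S$. In Section~\ref{sect:grassmannian} we show that matrices dividing different equations give orthogonal bundles on $Y_1$. The reason is that once two equations have been replaced only five are left, and then every term of the resolution is acyclic.

\item A point $[p]\in Y_2$ supplies such a matrix. The space $U_p=V/\ker\omega_p$ is symplectic of dimension 4, and its traceless self-adjoint endomorphisms form a space $J_p$ of dimension 5. Writing $x\colon S\to U_p$ for the natural map, we take
\[ \fsl(S)\oplus (J_p\otimes\cO)\longrightarrow\sHom(S,U_p),\qquad (f,g)\longmapsto gx-xf. \]
In Section~\ref{sect:pfaffian} we check that this divides $w_p$ and that its cokernel is simple. No choices are involved, so these cokernels fit together into $\cP$.
\end{enumerate}

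\begin{rem}
The closest earlier proof is that of Borisov--C\u{a}ld\u{a}raru \cite{BC}. We take from it the plan of applying the Bondal--Orlov criterion and reducing orthogonality to a vanishing statement on $G$, as well as the smoothness argument of Lemma~\ref{lem:Y2}. Their objects are the ideal sheaves of the intersections of $Y_1$ with a family of singular Schubert varieties. They therefore have to resolve these varieties and their ideals, show that every intersection is a curve (using $\operatorname{Pic}Y_1=\mathbb Z$), prove flatness, and carry the vanishing from $G$ down to $Y_1$ through a chain of linear sections. None of these steps occurs here. Nor do we need a full exceptional collection, a non-commutative resolution, or a category of matrix factorizations. Remark~\ref{rem:curves} relates our bundles to their curves.
\end{rem}

\begin{rem}
Several other ingredients have earlier sources.
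\begin{itemize}
\item Kuznetsov \cite{KuzHyperplane} constructs kernels, for other ambient varieties, as cokernels of maps between sums of exceptional bundles which degenerate along a hyperplane section. The principle that suitable objects on distinct hyperplane sections become orthogonal on the base locus belongs to his theory \cite{KuzHPD}; see also \cite{Thomas}. Proposition~\ref{prop:ext} is an elementary instance of it.
\item Our three bundles are the first block of Kuznetsov's exceptional collection \cite{KuzECs}, with one member twisted by $\cO(-1)$. Donovan \cite{Donovan} studies such variants of the collection.
\item The matrix in step (3) is Clifford multiplication between the half-spin representations of the quadratic space $\Hom(S,U_p)$, so $\cP_p$ is a pull-back of a spinor bundle on a six-dimensional quadric \cite{Ottaviani}. This quadratic space, and the search for a choice-free object attached to it, come from \cite[\S5]{ADS} and \cite[\S4]{ST}.
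\item Eager, Hori, Knapp and Romo \cite[\S6]{EHKR} recently found that brane transport through certain windows takes points of $Y_2$ to rank 4 bundles on $Y_1$, and they describe the corresponding kernels. For the fact that transport is an equivalence they build on \cite{ADS,Donovan}. We expect $\cP$ to agree with one of their kernels up to twists and duality, although we have not checked this, and we claim no priority for the existence of a rank 4 kernel.
\end{itemize}
What we contribute is the direct proof. We do not address the intermediate categories of \cite{ADS}, or the singular linear sections covered by \cite{KuzLines}.
\end{rem}

\section{Koszul complexes of matrices}\label{sect:koszul}

In this section $B$ is a smooth variety and $L$ is a line bundle on it. Sections of $L$ are assumed not to vanish identically on any component of $B$.

\subsection{Factors of a section}

The next definition is one half of a matrix factorization in the sense of Eisenbud \cite{Eisenbud}.

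\begin{defn}
A \emph{factor} of a section $w$ of $L$ is a map $\psi\colon F\to F'$ between vector bundles of equal rank for which there exists $\phi\colon F'\to F\otimes L$ with $\psi\phi=w\cdot\id$. We write $C(\psi)$ for the complex $[F\to F']$, placed in degrees $-1$ and $0$.
\end{defn}

A factor is invertible wherever $w\neq0$, and there $\phi=w\psi^{-1}$. Hence $\phi$ is unique, and its existence can be checked locally. It also follows that $\psi$ is injective as a map of sheaves, that $\phi\psi=w\cdot\id$, and that the transpose $\psi^\vee$ is again a factor of $w$. The simplest example is $w\colon L^{-1}\to\cO$ itself.

Where $w$ vanishes transversely, factors have a standard normal form.

\begin{lem}\label{lem:normal}
Let $\psi$ be a factor of $w$, and let $b\in B$ be a point with $w(b)=0$ and $dw|_b\ne0$. Then in suitable frames near $b$ we have
\[ \psi=\diag(1,\dots,1,w,\dots,w),\qquad \phi=\diag(w,\dots,w,1,\dots,1). \]
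\end{lem}

\begin{proof}
By row and column operations over $\cO_{B,b}$ we can arrange that $\psi=\id\oplus\,\psi_0$ with $\psi_0(b)=0$. Then $\phi=(w\cdot\id)\oplus\phi_0$, where $\psi_0\phi_0=w\cdot\id$. Differentiate this equation along a tangent vector $v$ at $b$ with $dw(v)=1$. We get $d\psi_0(v)\,\phi_0(b)=\id$. So $\phi_0$ is invertible near $b$, and a change of frame makes it the identity.
\end{proof}

\begin{cor}\label{cor:bundle}
Let $\psi$ be a factor of $w$, and let $Z\subset\{w=0\}$ be a closed subvariety at each point of which $dw\neq0$ on $B$. Then
\[ P(\psi):=\coker(\psi|_Z) \]
is a vector bundle on $Z$, and $P(\psi^\vee)\cong P(\psi)^\vee\otimes L$.
\end{cor}

\begin{proof}
The normal form shows that $\psi|_Z$ has locally constant rank, and that $\phi$ induces an isomorphism $P(\psi)\cong\ker(\psi|_Z)\otimes L$. Finally $P(\psi^\vee)$ is dual to $\ker(\psi|_Z)$.
\end{proof}

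\subsection{Tensor products of factors}

\begin{prop}\label{prop:koszul}
Let $w_1,\dots,w_n$ be sections of $L$ whose differentials are independent at each point of their common zero locus $Z$. Let $\psi_i$ be a factor of $w_i$. Then
\[ C(\psi_1)\otimes\dots\otimes C(\psi_n) \]
is a resolution of the bundle $P(\psi_1)\otimes\dots\otimes P(\psi_n)$ on $Z$, regarded as a sheaf on $B$.
\end{prop}

\begin{proof}
Near a point outside $Z$ some $\psi_i$ is invertible, so the tensor product is contractible. Near a point of $Z$, Lemma~\ref{lem:normal} writes each $C(\psi_i)$ as the sum of a contractible complex and copies of $C(w_i)$. The tensor product is then the sum of a contractible complex and copies of the Koszul complex of the regular sequence $w_1,\dots,w_n$. So its only cohomology sheaf is $\bigotimes_i\coker\psi_i$, in degree 0. This sheaf is annihilated by every $w_i$, so it equals its restriction to $Z$, which is $\bigotimes_i P(\psi_i)$.
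\end{proof}

\section{The Grassmannian side}\label{sect:grassmannian}

Recall that $\dim G=10$ and $K_G=\cO(-7)$. By Assumption~\ref{assm} and adjunction, $Y_1$ is a smooth three-fold with trivial canonical bundle. Kodaira vanishing gives $H^k(G,\cO(-k))=0$ for $1\le k\le7$, so the Koszul resolution shows that $H^0(\cO_G)\to H^0(\cO_{Y_1})$ is onto. Thus $Y_1$ is connected.

\subsection{Three bundles}

Let $\cA$ be the class of finite direct sums of the bundles $\cO$, $S^\vee$ and $\fsl(S)$ on $G$.

\begin{lem}\label{lem:vanishing}\leavevmode
\begin{enumerate}
\item If $T,T'\in\cA$ and $1\le k\le6$, then $\Ext^\bullet_G(T,T'(-k))=0$.
\item The groups $\Ext^\bullet_G(S^\vee,\cO)$, $\Ext^\bullet_G(S^\vee,\fsl(S))$ and $\Ext_G^\bullet(\fsl(S),\cO)$ vanish, and $\End(S^\vee)=\End(\fsl(S))=\C$.
\end{enumerate}
\end{lem}

\begin{proof}
First note that
\begin{equation}\label{eq:acyclic}
H^\bullet\big(G,\Sym^lS^\vee(m)\big)=0\qquad\text{for } l\ge0 \text{ and } -5\le m\le-1.
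\end{equation}
Indeed, this is the cohomology of the line bundle $\ell^{-l}\otimes\cO(m)$ on the variety of flags $\ell\subset S\subset V$. That variety is a $\P^5$-bundle over $\P(V)$, and the line bundle has degree $m$ on the fibres.

We have $S=S^\vee(-1)$ and $\fsl(S)=\fsl(S)^\vee=\Sym^2S^\vee(-1)$. The Clebsch--Gordan rule gives
\begin{align*}
S\otimes S^\vee&=\cO\oplus\Sym^2S^\vee(-1),\\
S^\vee\otimes\fsl(S)&=S^\vee\oplus\Sym^3S^\vee(-1),\\
S\otimes\fsl(S)&=S^\vee(-1)\oplus\Sym^3S^\vee(-2),\\
\fsl(S)\otimes\fsl(S)&=\cO\oplus\Sym^2S^\vee(-1)\oplus\Sym^4S^\vee(-2).
\end{align*}
Part (2) follows at once from \eqref{eq:acyclic}. We also see that $T^\vee\otimes T'$ is always a sum of bundles $\Sym^lS^\vee(m)$ with $-2\le m\le0$, so \eqref{eq:acyclic} proves (1) for $k=1,2,3$. Serre duality exchanges $k$ with $7-k$ and $T$ with $T'$, which gives the other three values.
\end{proof}

\subsection{Orthogonality}

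We now apply Section~\ref{sect:koszul} with $B=G$, $L=\cO(1)$ and $Z=Y_1$.

\begin{prop}\label{prop:ext}
Let $p,q\in V^\vee$ be non-zero. Let $\psi$ be a factor of $w_p$ and $\psi'$ a factor of $w_q$, each of them a map between bundles in $\cA$.
\begin{enumerate}
\item If $[p]\ne[q]$, then $\Ext^\bullet_{Y_1}(P(\psi),P(\psi'))=0$.
\item $\End_{Y_1}(P(\psi))\cong\End_G(\coker\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a basis $p,q,p_3,\dots,p_7$ of $V^\vee$. By Proposition~\ref{prop:koszul} and Corollary~\ref{cor:bundle}, the complex
\[ C(\psi^\vee)\otimes C(\psi')\otimes C(w_{p_3})\otimes\dots\otimes C(w_{p_7})\otimes\cO(-1) \]
is a resolution of $P(\psi)^\vee\otimes P(\psi')$. Its terms are sums of bundles $T^\vee\otimes T'(-k)$ with $T,T'\in\cA$ and $1\le k\le6$. By Lemma~\ref{lem:vanishing}(1) none of them has any cohomology.

(2) Choose a basis $p,p_2,\dots,p_7$ of $V^\vee$. The complex
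\[ R=C(\psi)\otimes C(w_{p_2})\otimes\dots\otimes C(w_{p_7}) \]
is a resolution of $P(\psi)$. It has $C(\psi)$ as a subcomplex, and this is a resolution of $E=\coker\psi$ by bundles in $\cA$. The terms of the quotient $R/C(\psi)$ are sums of bundles $T'(-k)$ with $T'\in\cA$ and $1\le k\le 6$. So Lemma~\ref{lem:vanishing}(1) gives $\Ext^\bullet_G(E,R/C(\psi))=0$, and therefore
\[ \Hom_G(E,E)\cong\Hom_G(E,P(\psi))=\Hom_{Y_1}(P(\psi),P(\psi)). \]
The last equality holds because $E|_{Y_1}=P(\psi)$.
\end{proof}

\section{The Pfaffian side}\label{sect:pfaffian}

It remains to attach a factor of $w_p$ to each point $[p]\in Y_2$.

\subsection{Smoothness}

Write $K_p=\ker\omega_p\subset V$. The following is proved in \cite[\S\S1--2]{BC}, and we include the argument for completeness.

\begin{lem}\label{lem:Y2}
$Y_2$ is non-empty and smooth of pure dimension 3, and $\dim K_p=3$ for all $[p]\in Y_2$.
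\end{lem}

\begin{proof}
If $p\neq0$, then no plane belonging to $Y_1$ lies in $K_p$. Otherwise $w_p$ would vanish to second order at that plane, contradicting Assumption~\ref{assm}.

If $\dim K_p\ge5$, then $\Gr(2,K_p)$ has dimension at least 6 and lies in $\{w_p=0\}$. It meets the six remaining hyperplanes, so it meets $Y_1$, which we have just excluded. Hence $\dim K_p=3$ for $[p]\in Y_2$.

Fix such a $p$ and a complement to $K_p$, and write forms near $\omega_p$ as block matrices $\left(\begin{smallmatrix}a&b\\-b^t&c\end{smallmatrix}\right)$ with $a$ invertible of size 4. The Pfaffian variety is defined there by $c+b^ta^{-1}b=0$. So it is smooth of codimension 3 at $\omega_p$, and the projection to its normal space is restriction of forms to $K_p$. If $\P(\operatorname{Im}A^\vee)$ were not transverse to it, some non-zero element of $\wedge^2K_p$ would be killed by every $\omega_q$. Since $\dim K_p=3$ this element is decomposable, so it is a plane of $Y_1$ lying in $K_p$, which is again excluded. Finally $Y_2\neq\emptyset$, since a $\P^6$ meets every projective subvariety of codimension~3.
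\end{proof}

The spaces $U_p=V/K_p$ therefore form a rank 4 bundle $U$ on $Y_2$, with a symplectic form $\omega$ taking values in $\cO_{Y_2}(1)$. An endomorphism $g$ of $U$ is self-adjoint exactly when $\omega(g\,\cdot\,,\cdot)$ is alternating, so the self-adjoint endomorphisms form a bundle of rank 6. Let $J$ be the rank 5 subbundle of traceless ones.

\subsection{The kernel}

On $G\times Y_2$ we have the composite $x\colon S\to V\otimes\cO\to U$, and the section $w=\omega\circ\wedge^2x$ of $\cO(1,1)$, which restricts to $w_p$ on $G\times\{[p]\}$. Define a map between bundles of rank 8 by
\begin{equation}\label{eq:psi}
\psi\colon\ \fsl(S)\oplus J\longrightarrow\sHom(S,U),\qquad \psi(f,g)=gx-xf.
\end{equation}

\begin{lem}\label{lem:factor}
The map $\psi$ is a factor of $w$.
\end{lem}

\begin{proof}
We may work locally and trivialize $\det S$ and $\cO_{Y_2}(1)$. Then $S$ has a symplectic form $\langle\ ,\ \rangle$, and each $z\colon S\to U$ has an adjoint $z^\dagger\colon U\to S$, defined by $\omega(zs,u)=\langle s,z^\dagger u\rangle$. Every alternating form on $S$ is a multiple of $\langle\ ,\ \rangle$, so
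\[ x^\dagger x=w\cdot\id_S,\qquad x^\dagger z+z^\dagger x=t\cdot\id_S \]
for some function $t$ which depends linearly on $z$. The endomorphisms $x^\dagger z$ and $z^\dagger x$ are adjoint to one another, so each has trace $t$. Put $\phi(z)=(f,g)$, where
\[ f=z^\dagger x-\tfrac t2\id_S,\qquad g=zx^\dagger+xz^\dagger-\tfrac t2\id_U. \]
Then $g$ is self-adjoint, and $f$ and $g$ are traceless because $S$ and $U$ have ranks 2 and~4. Finally
\[ \psi\phi(z)=gx-xf=zx^\dagger x=wz.\qedhere \]
\end{proof}

By Assumption~\ref{assm}, $dw\neq0$ at each point of $Y_1\times Y_2$. So Corollary~\ref{cor:bundle} shows that
\[ \cP:=\coker\big(\psi|_{Y_1\times Y_2}\big) \]
is a vector bundle. Its restriction to $Y_1\times\{[p]\}$ is $\cP_p=P(\psi_p)$, where
\[ \psi_p\colon\ \fsl(S)\oplus(J_p\otimes\cO)\longrightarrow S^\vee\otimes U_p \]
is a factor of $w_p$ between bundles in $\cA$.

To find the rank of $\cP$, note that $\det\psi_p$ is a section of $\cO(4)$ which vanishes only on the divisor $\{w_p=0\}$. This divisor is reduced and irreducible because $\cO(1)$ generates $\operatorname{Pic}G$. So $\det\psi_p$ is a non-zero multiple of $w_p^4$, and $\cP$ has rank 4 by Lemma~\ref{lem:normal}.

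\begin{lem}\label{lem:simple}
For each $[p]\in Y_2$ we have $\End_G(\coker\psi_p)=\C$.
\end{lem}

\begin{proof}
Write $\psi_p\colon F\to F'$. We use Lemma~\ref{lem:vanishing}(2) three times. Since $\Ext^1(F',F)=0$, an endomorphism of $\coker\psi_p$ lifts to an endomorphism $h$ of $F'=S^\vee\otimes U_p$, and $h$ preserves the subsheaf $F$. Since $\End(S^\vee)=\C$, we have $h\in\End(U_p)$. Since $\Hom(\fsl(S),F)$ is spanned by the inclusion, $h$ acts on the summand $\fsl(S)\subset F$ by a scalar $\lambda$.

By \eqref{eq:psi} this says that $(h-\lambda)xf=0$ for every plane $S\subset V$ and every $f\in\fsl(S)$. Taking $f$ invertible, we see that $h-\lambda$ kills the image of $S$ in $U_p$. These images cover $U_p$, so $h=\lambda$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ext} and Lemma~\ref{lem:simple}, the bundles $\cP_p$ are simple, and $\Ext^\bullet_{Y_1}(\cP_p,\cP_q)=0$ for $[p]\ne[q]$. So for any connected component $Y$ of $Y_2$, Theorem~\ref{thm:criterion} shows that $\cP$ induces an equivalence $\D(Y)\to\D(Y_1)$.

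If there were a point $[q]\in Y_2\setminus Y$, then $\cP_q$ would correspond to a non-zero object of $\D(Y)$ with no morphisms, in any degree, to any skyscraper sheaf. There is no such object, so $Y=Y_2$.
\end{proof}

We finish with two comments, neither of which is used above.

\begin{rem}\label{rem:curves}
The curve $C_p\subset Y_1$ of \cite[\S4]{BC} is the locus where $x\colon S\to U_p$ fails to be injective. Its ideal is generated by the sections of $\cO(1)$ given by the forms $\omega_p(g\,\cdot\,,\cdot)$ with $g\in J_p$. Away from $C_p$, such a section vanishes exactly when $g$ preserves the Lagrangian $x(S)$. In that case $g|_{x(S)}$ is automatically traceless, so $gx=xf$ for a unique $f\in\fsl(S)$. Thus $\ker(\psi_p|_{Y_1})\cong\cP_p(-1)$ agrees away from $C_p$ with the kernel of $J_p\otimes\cO\to\cO(1)$. Both sheaves are reflexive, and $C_p$ has codimension 2 by \cite{BC}, so we obtain an exact sequence
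\[ 0\longrightarrow\cP_p(-1)\longrightarrow\cO_{Y_1}^{\oplus5}\longrightarrow I_{C_p}(1)\longrightarrow0. \]
In other words, $\cP_p$ is a twist of the syzygy bundle of $C_p$.
\end{rem}

\begin{rem}
Section~\ref{sect:koszul} does not depend on $\dim V$. For other odd dimensions, the natural replacement for \eqref{eq:psi} is again Clifford multiplication between the half-spin representations of $\Hom(S,U_p)$. We expect this to give a similar proof of the equivalence of Calabi--Yau five-folds found by Segal and Thomas \cite{ST} for $\dim V=9$, but we do not carry this out here.
\end{rem}

\end{document}
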